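\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Rerm}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title[Six octonion reflections and two tight 5-designs]{Six octonion reflections and two tight 5-designs: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Projective t-designs, octonions, Leech lattice, Albert algebra}
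\subjclass{05B99, 17A75, 17C40}

\begin{abstract}
Nasmith found six octonion reflections that produce both strictly projective tight 5-designs, one by acting on $\OO^3$ and the other by acting on the octonion projective plane. His proof lists the two orbits by computer. This paper gives a short proof that can be checked by hand. One product rule in the $E_8$ lattice supplies an invariant lattice for each action, and one group of order 16 then determines both orbits.
\end{abstract}

\maketitle

\section{Introduction}

A projective $t$-design is a finite set of points on which every polynomial of degree at most $t$ has the same mean as it has on the whole projective space~\cite{Hog82}. Apart from examples on projective lines, only two tight $5$-designs occur~\cite{Hog89}. One consists of the $98280$ lines of $\mathbb{R}^{24}$ through the short vectors of the Leech lattice. The other is a set of $819$ points in $\mathbb{OP}^2$ found by Cohen~\cite{Coh83}.

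Hoggar suspected a link between them~\cite{Hog82}, and Nasmith supplied one: six octonion matrices that generate the first design from their action on $\OO^3$ and the second from their action on $\mathbb{OP}^2$~\cite{Nas22a}. The proof there applies the matrices in GAP until the orbits, of sizes $196560$ and $819$, close up, and then tests the design properties. A sequel recasts the construction in terms of octonion integers and also uses machine computation~\cite{Nas22b}. We know of no earlier proof that avoids it.

This paper proves Nasmith's theorem, for his six vectors, without enumerating either orbit. The product rule of Lemma~\ref{product} shows that each group preserves a lattice, which confines its orbit. The group of order $16$ in Lemma~\ref{sixteen} shows that each orbit is as large as it can be.

Several ingredients come from earlier work. The lattice $\Lambda$ of Section~\ref{leech}, its invariance under our generators, and the product rule are due to Wilson~\cite{Wil09,Wil11}, whose construction is an octonion form of that of Lepowsky and Meurman~\cite{LM82}. The idea of placing the $819$ points in a self-dual lattice of the Albert algebra, with integral determinant, is due to Elkies and Gross~\cite{EG96}. We prove what we need of these results. Our contribution is the transitivity argument of Section~\ref{leech}, and the triangular coordinates and counting argument of Section~\ref{plane}.

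\section{Tight t-Designs}

This section records how we will recognize the two designs.

By Conway's theorem, an even unimodular lattice of rank $24$ with no vector of norm $2$ is the Leech lattice~\cite{Con69}. The lines through its short vectors form the tight $5$-design in $\mathbb{RP}^{23}$.

Let $\DD$ be a finite subset of $\mathbb{OP}^2$. Let $A$ be the set of inner products $\langle p,p'\rangle$ of distinct points of $\DD$, and let $\varepsilon=|A\cap\{0\}|$. The set $\DD$ is a \textit{$t$-design} when
\[
\sum_{p,p'\in\DD}P_k^{(7,3)}\bigl(2\langle p,p'\rangle-1\bigr)=0,\qquad k=1,\ldots,t.
\]
One always has $t\le 2|A|-\varepsilon$, and the design is \textit{tight} when equality holds~\cite{Hog82}. The Jacobi polynomials $P_k^{(7,3)}(2x-1)$ are orthogonal for the probability density on $[0,1]$ proportional to $x^3(1-x)^7$. Comparing moments with this density, we see that $\DD$ is a tight $5$-design provided that $A=\{0,\frac14,\frac12\}$ and, for each $p\in\DD$,
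\begin{equation}\label{moments}
\sum_{p'\in\DD}\langle p,p'\rangle^k=|\DD|\,\frac{4\cdot5\cdots(k+3)}{12\cdot13\cdots(k+11)},\qquad k=1,\ldots,5.
\end{equation}
There is only one tight $5$-design in $\mathbb{OP}^2$ up to the action of $F_4$~\cite[Theorem~5.6]{Hoh26}. We use this only to justify the definite article.

\section{Octonions and Isometries}

This section fixes notation and proves the two lemmas that both designs share.

\subsection{Definitions}
The octonions $\OO$ have orthonormal basis $1=i_\infty,i_0,\ldots,i_6$, where $i_t,i_{t+1},i_{t+3}$ multiply like the quaternions $i,j,k$ for each $t\in\mathbb{F}_7$. We write $N(x)=x\overline{x}$ and $(x,y)=\Rerm(x\overline{y})$, and extend both to row vectors in $\OO^3$ by summing over coordinates. Put
\[
s=\tfrac12(-1+i_0+i_1+\cdots+i_6),\qquad\text{so that}\qquad s+\overline{s}=-1,\quad s\overline{s}=2.
\]
Any two octonions generate an associative subalgebra. Hence \emph{a matrix product needs no brackets when all factors but one have entries in a single complex subalgebra}. We use this freely. A vector with entries in one complex subalgebra is called \textit{commutative}.

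The Albert algebra $V=\Herm(3,\OO)$ has product $X\circ Y=\frac12(XY+YX)$, inner product $\langle X,Y\rangle=\Tr(X\circ Y)$, and quadratic representation $P(Y)X=2Y\circ(Y\circ X)-Y^2\circ X$. Its primitive idempotents are the points of $\mathbb{OP}^2$. They are the matrices $p=[r]=r^\dagger r/N(r)$, where the entries of $r\neq0$ lie in an associative subalgebra. In particular $p_{kk}\ge0$ and $N(p_{kl})=p_{kk}p_{ll}$. We need the following textbook facts~\cite{FK94,SV00}.
\begin{enumerate}[(J1)]
\item If $W^2=I$, then $P(W)$ is an automorphism and an isometry of $V$. If $p$ is a point, then $P(p)X=\langle p,X\rangle p$.
\item We have $\det(P(Y)X)=(\det Y)^2\det X$, and the linear map $P(Y)$ has determinant $(\det Y)^{18}$.
\item The form $\langle X\circ Y,Z\rangle$ is symmetric in $X,Y,Z$, and
\begin{align*}
\det X&=\tfrac13\Tr X^3-\tfrac12\Tr X\Tr X^2+\tfrac16(\Tr X)^3\\
&=X_{11}X_{22}X_{33}-X_{11}N(X_{32})-X_{22}N(X_{13})-X_{33}N(X_{12})\\
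&\qquad+2(X_{12}\overline{X_{32}},X_{13}).
\end{align*}
\end{enumerate}

\subsection{Isometries}
If $Y\in V$ has entries in a complex subalgebra, then removing brackets gives $P(Y)X=YXY$. Let $r$ be commutative and put $W(r)=I-2[r]$, so that $W(r)^2=I$. The map $v\mapsto vW(r)$ is a self-adjoint involution of $\OO^3$, hence an isometry. The map $X\mapsto W(r)XW(r)$ is the case $p=[r]$ of the \textit{reflection} $\sigma_p=P(I-2p)$. By (J1), $\sigma_p$ is an automorphism of $V$ and
\begin{equation}\label{sigma}
\sigma_pX=X-2R\circ X+\langle R,X\rangle R,\qquad R=2p.
\end{equation}

\subsection{A Group of Order 16}
Let $\HH$ be spanned by $1,i_0,i_1,i_3$. Then $s=\omega+\ell$, where $\omega=\frac12(-1+i_0+i_1+i_3)$ lies in $\HH$ and $\ell=\frac12(i_2+i_4+i_5+i_6)$ is a unit orthogonal to $\HH$. Thus $\OO=\HH\oplus\HH\ell$, with the doubling formula
\begin{equation}\label{doubling}
(x+y\ell)(z+w\ell)=(xz-\overline{w}y)+(wx+y\overline{z})\ell,\qquad x,y,z,w\in\HH.
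\end{equation}
Let $Q$ be the group of maps of $\OO$ generated by right multiplication by $i_0$, $i_1$ and $i_3$. Let $S=\HH\cup\HH\ell$.

\begin{lemma}\label{sixteen}
The group $Q$ has order $16$ and acts freely on $\OO\setminus S$. If $0\ne x\in S$, then $x\overline{s}\notin S$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{doubling}, the generators are $x+y\ell\mapsto xi-(yi)\ell$ for $i=i_0,i_1,i_3$. Since $i_0i_1i_3=-1$, they generate the sixteen maps $x+y\ell\mapsto xu\pm(yu)\ell$ with $u\in\{\pm1,\pm i_0,\pm i_1,\pm i_3\}$. Only the identity fixes an element with $x,y\neq0$. Finally, $x\overline{s}=x\overline{\omega}-x\ell$ and $(x\ell)\overline{s}=x+(x\omega)\ell$ for $x\in\HH$.
\end{proof}

\subsection{A Product Rule}
Let $L$ be the lattice spanned by $s$ and the elements $1\pm i_t$. The latter span $D_8$, so $L$ is the even unimodular lattice $E_8$. Its $240$ vectors of norm $2$ are its \textit{roots}. The sets $\{\infty,t,t+1,t+3\}$ span the binary Hamming code of length $8$ and dimension $4$, which contains the full set. Let $M\subset L$ consist of the vectors in $\ZZ^8$ whose odd coordinates form a codeword. Then $M$ has covolume $16$ and is closed under conjugation.

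\begin{lemma}\label{product}
\leavevmode
\begin{enumerate}[(a)]
\item If $x,y\in L$, then $x\overline{y}\in M$.
\item If $\lambda$ is a root, then $L\overline{\lambda}=M$ and $M\lambda=2L$.
\item If $x\in L$, then $xs\equiv xi_t\equiv x\pmod M$. Moreover $L/2L=Ls/2L\oplus M/2L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to check generators. The product $(1\pm i_t)(1\pm i_{t'})$ lies in $2\ZZ^8$ if $t=t'$. Otherwise it has four coordinates $\pm1$, supported on a codeword. The multiplication table gives
\[
s(1+i_t)=-1+i_{t+1}+i_{t+2}+i_{t+4}\in M.
\]
Since $2s\in M$, also $s(1-i_t)\in M$. Conjugating gives $(1\pm i_t)\overline{s}\in M$, and $s\overline{s}=2\in M$.

(b) The sublattice $L\overline{\lambda}$ of $M$ has covolume $(\sqrt2)^8=16$, so it equals $M$. Then $M\lambda=(L\overline{\lambda})\lambda=2L$.

(c) By (a), both $x-xs=2x+x\overline{s}$ and $x-xi_t=x(1-i_t)$ lie in $M$. The lattices $Ls$ and $M=L\overline{s}$ each contain $2L$ with index $16$, and their sum is $L$ because $s+\overline{s}=-1$.
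\end{proof}

As $Ls$ and $M$ are copies of $\sqrt2E_8$, each has even inner products and norms divisible by $4$.

\section{The Common Construction}

This section states the theorem and finds some simple elements of the two groups involved.

\begin{definition}[\cite{Nas22a}]\label{construction}
Given commutative vectors $r_1,\ldots,r_n$ in $\OO^3$, let $G$ be generated by the maps $v\mapsto vW(r_k)$ of $\OO^3$, and let $H$ be generated by the maps $X\mapsto W(r_k)XW(r_k)$ of $V$. When both groups are finite, the \textit{common construction} returns the lines through the $G$-images of the $r_k$, and the set $\DD$ of $H$-images of the $[r_k]$.
\end{definition}

\begin{theorem}[Nasmith]\label{main}
For any $t\in\mathbb{F}_7$, let
\begin{align*}
r_1&=(2,2,0),& r_2&=(2s,0,0),& r_3&=(s^2,s,s),\\
r_4&=(2,2i_t,0),& r_5&=(2,2i_{t+1},0),& r_6&=(2,2i_{t+3},0).
\end{align*}
Then $G$ and $H$ are finite, and the common construction returns the two strictly projective tight $5$-designs. More precisely, the $G$-images of the $r_k$ are the short vectors of a Leech lattice scaled by $\sqrt2$, and $\DD$ is a tight $5$-design of $819$ points in $\mathbb{OP}^2$.
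\end{theorem}

\begin{proof}
The automorphism $i_t\mapsto i_{t+1}$ fixes $s$, so we may take $t=0$, as we do from now on. The claims about $G$ are Lemmas~\ref{invariant} and~\ref{transitive}. The claims about $H$ are Lemmas~\ref{integral} and~\ref{count}.
\end{proof}

The matrices $W(r_1),W(r_2),W(r_3)$ have entries in the field $\mathbb{R}(s)$, so they generate a matrix group $K$. Each $g\in K$ gives an element $v\mapsto vg$ of $G$ and an element $X\mapsto g^\dagger Xg$ of $H$. Put
\[
a=(2,0,0),\qquad b=(\overline{s},\overline{s},0),\qquad c=(s,1,1),
\]
so that $r_1=sb$, $r_2=sa$ and $r_3=sc$. For $v=(x,y,z)$ we have
\begin{equation}\label{third}
vW(r_3)=v-\tfrac12(vc^\dagger)c,\qquad vc^\dagger=x\overline{s}+y+z.
\end{equation}
For any unit $u\in\OO$ we have
\begin{equation}\label{diagonal}
W((1,u,0))=\begin{pmatrix}0&-u&0\\-\overline{u}&0&0\\0&0&1\end{pmatrix},\qquad W((1,u,0))\,W(r_1)=\diag(u,\overline{u},1).
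\end{equation}

\begin{lemma}\label{elements}
The group $K$ contains all signed permutation matrices, and $a,b,c$ lie in one $K$-orbit. For $i=i_0,i_1,i_3$, both $G$ and $H$ contain the maps given by $\diag(1,i,i)$, $\diag(i,1,i)$ and $\diag(i,i,1)$. The $r_k$ lie in one $G$-orbit, and the $[r_k]$ lie in one $H$-orbit.
\end{lemma}

\begin{proof}
By Eq.~\eqref{third}, $aW(r_3)=(0,-\overline{s},-\overline{s})$ and $bW(r_3)=(-1,-s,1)$. So $K$ contains $W(r_3)W(r_2)W(r_3)=W((0,1,1))$, which together with $W(r_1)$ and $W(r_2)$ generates the signed permutations. The same two equations now link $a$ to $b$ and $b$ to $c$. The diagonal maps come from Eq.~\eqref{diagonal} with $u=i$, by changing a sign and permuting coordinates. Lastly, $\diag(1,i,i)$ takes $r_1$ to $(2,2i,0)$, and takes $[r_1]$ to $[(2,2i,0)]$.
\end{proof}

Composing these diagonal maps, we see that for every $q\in Q$ the group $G$ contains the map that applies $q$ to any two chosen coordinates and fixes the third.

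\section{The Leech Lattice}\label{leech}

This section determines the orbit in $\OO^3$. Following Wilson, let
\[
\Lambda=\{(x,y,z)\in L^3\mid x\equiv y\equiv z\pmod{M},\ \ x+y+z\in Ls\}.
\]

\begin{lemma}\label{invariant}
The lattice $\Lambda/\sqrt2$ is a Leech lattice. The group $G$ preserves $\Lambda$, so it is finite, and the $r_k$ are short vectors of $\Lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{product}(c), $\Lambda$ has index $16^3$ in $L^3$, so $\Lambda/\sqrt2$ has covolume $1$. It is even, because for $v=(x,y,z)\in\Lambda$,
\[
N(v)=N(x+y)+N(y+z)+N(z+x)-N(x+y+z)\in4\ZZ.
\]
If $N(v)=4$, then some coordinate is zero, so all coordinates lie in $M$. Only one of them can be nonzero, and it lies in $M\cap Ls=2L$, which has no vector of norm $4$. So Conway's theorem applies, and the short vectors of $\Lambda$ are those of norm $8$.

Signed permutations preserve $\Lambda$. The map $\diag(i,i,1)$ fixes each coordinate modulo $M$ and changes their sum by $(x+y)(i-1)\in M(i-1)=2L$, so it preserves $\Lambda$ too. By Eq.~\eqref{diagonal}, this leaves only $W(r_3)$. The element
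\[
vc^\dagger=x\overline{s}+(y+z)=(x+y+z)-2x-xs
\]
lies in $M\cap Ls=2L$, and $\lambda c=(\lambda s,\lambda,\lambda)\in\Lambda$ for all $\lambda\in L$. So $W(r_3)$ preserves $\Lambda$ by Eq.~\eqref{third}. Finally, $r_2\in\Lambda$ has norm $8$, and the other $r_k$ lie in its orbit.
\end{proof}

Let $\Gamma$ be the group of maps of $\OO$ induced on the axis $\OO a$ by its stabilizer in $G$. It preserves $L$, since $\Lambda\cap\OO a=La$. The stabilizer also preserves the orthogonal complement of the axis, so it acts through $\Gamma$ on the first coordinate of every vector.

\begin{lemma}\label{roots}
The group $\Gamma$ is transitive on the roots of $L$.
\end{lemma}

\begin{proof}
We know that $\Gamma$ contains $Q$. An element of $K$ taking $a$ to $b$ takes $\lambda a$ to $(\lambda\overline{s},\lambda\overline{s},0)$, where we may apply any $q\in Q$ to the first two coordinates and then return. So $\Gamma$ also contains the conjugate $Q'$ of $Q$ made up of the maps $\lambda\mapsto((\lambda\overline{s})q)\overline{s}^{\,-1}$. By Lemma~\ref{product}, $Q$ acts trivially on $L/M$ and on $M/2L$. Multiplication by $\overline{s}$ identifies $L/Ls$ with $M/2L$, so $Q'$ acts trivially on $L/Ls$.

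Write each class in $L/2L$ as $\alpha+\beta$, with $\alpha\in Ls/2L$ and $\beta\in M/2L$. The inner product modulo $2$ makes these two copies of $\mathbb{F}_2^4$ dual to each other, and a root has $(\alpha,\beta)=1$. There are $15\cdot8=120$ such pairs $\alpha,\beta$. Two roots are congruent modulo $2L$ only if they agree up to sign, so each pair arises from exactly two roots. Thus $Q$ permutes the $16$ roots with a given $\alpha\ne0$, and $Q'$ permutes the $16$ roots with a given $\beta\ne0$. Call $\alpha$ or $\beta$ \textit{good} if this action is transitive, and \textit{bad} otherwise.

By Lemma~\ref{sixteen}, a root $\lambda$ has good $\alpha$ if $\lambda\notin S$, and good $\beta$ if $\lambda\overline{s}\notin S$, and at least one of these holds. The set $S$ contains just $48$ roots, and just $48$ vectors of $\ZZ^8$ of norm $4$. Hence at most three values of $\alpha$ and at most three values of $\beta$ are bad.

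Given distinct good $\alpha$ and $\alpha'$, four values of $\beta$ satisfy $(\alpha,\beta)=(\alpha',\beta)=1$, and one of them is good. So all roots with good $\alpha$ lie in one $\Gamma$-orbit. Any other root has good $\beta$. Then $Q'$ moves it through eight values of $\alpha$, one of which is good.
\end{proof}

\begin{lemma}\label{transitive}
The group $G$ is transitive on the short vectors of $\Lambda$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{elements} and~\ref{roots}, the vectors $\lambda a$ and $\lambda c$, for $\lambda$ a root, lie in one orbit. Let $v\in\Lambda$ have norm $8$. Either all of its coordinates lie in $M$ or none does, so up to order their norms are $(8,0,0)$, $(4,4,0)$ or $(4,2,2)$. In the first case $v=\lambda a$. In the second case $v=(x,y,0)$, and $vW(r_3)$ has first coordinate $-\frac12ys$, of norm $2$. So we may assume that $v$ has a root as a coordinate.

By Lemma~\ref{roots}, we can move this root to one outside $S$. After a permutation we have $v=(x,y,z)$ with norms $(4,2,2)$, and $Q$ is transitive on the roots in the common class of $x,y,z$ modulo $M$. Applying an element of $Q$ to the first and third coordinates, we make $z=y$. Then $x\in Ls$, so $x=\lambda s$ for a root $\lambda$, and $\lambda\equiv x\equiv y\pmod M$. Applying an element of $Q$ to the last two coordinates, we reach $(\lambda s,\lambda,\lambda)=\lambda c$.
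\end{proof}

\section{The Octonion Projective Plane}\label{plane}

This section determines the orbit $\DD$. We first restrict its angles and then count its points.

\begin{lemma}\label{integral}
The group $H$ is finite, and $4\langle p,p'\rangle\in\ZZ$ for all $p,p'\in\DD$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{doubling}, the assignment $(i_0,i_1,i_3,\ell)\mapsto(-i_1,-i_0,-i_3,-\ell)$ extends to an automorphism of $\OO$, and it sends $s$ to $\overline{s}$. Applying it to matrix entries gives an automorphism of $V$. In this proof we may therefore replace the six points $[r_k]$ by the points $[r]$ with
\[
r=(1,0,0),\quad(\overline{s},1,1),\quad(1,u,0),\qquad u\in\{1,-i_0,-i_1,-i_3\}.
\]
It suffices to find an integral lattice $J$ spanning $V$ that contains each $2[r]$ and is preserved by each $\sigma_{[r]}$. Let $J$ consist of those $X\in V$ for which $Y=BXB^\dagger$ satisfies
\[
Y_{11},Y_{33}\in2\ZZ,\quad Y_{22}\in\ZZ,\quad Y_{12},Y_{32}\in L,\quad Y_{13}\in M,
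\qquad
B=\begin{pmatrix}2&0&0\\1&1&0\\\overline{s}&1&1\end{pmatrix}.
\]

\emph{The lattice contains $I$ and each $2[r]$.} If $X=2[(1,u,0)]$, then $Y=v^\dagger v$, where $v^\dagger$ is the column with entries $2$, $1+\overline{u}$ and $\overline{s}+\overline{u}=-s-(1-\overline{u})$. These lie in $L$, so Lemma~\ref{product}(a) gives $X\in J$. The other cases are products over $\mathbb{R}(s)$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|ccc|cc|c|}
\hline
X&Y_{11}&Y_{22}&Y_{33}&Y_{12}&Y_{32}&Y_{13}\\
\hline
I&4&2&4&2&-s&2s\\
2[(1,0,0)]&8&2&4&4&2\overline{s}&4s\\
2[(\overline{s},1,1)]&4&1&8&s+2&-2s&4s\\
\hline
\end{array}
\]

\emph{The lattice has covolume $1$ and integral determinant.} The complex matrix $B\diag(1,1,3)$ has distinct real eigenvalues, so it has the form $TDT^{-1}=(TDT^\dagger)(TT^\dagger)^{-1}$ with $D$ real and diagonal. Thus $B$ is a product of three hermitian matrices over $\mathbb{R}(s)$. Since $\det B=2$, (J2) shows that $X\mapsto Y$ multiplies determinants by $4$ and volumes by $2^{18}$. The lattice of allowed $Y$ is isometric to $2\ZZ\oplus\ZZ\oplus2\ZZ\oplus\sqrt2L\oplus\sqrt2L\oplus\sqrt2M$, of covolume $2^2\cdot2^4\cdot2^4\cdot2^8=2^{18}$. So $J$ has covolume $1$. By (J3),
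\begin{align*}
\det X&=\frac{Y_{11}}2\,Y_{22}\,\frac{Y_{33}}2-\frac{Y_{11}}2\,\frac{N(Y_{32})}2-Y_{22}\,\frac{N(Y_{13})}4-\frac{Y_{33}}2\,\frac{N(Y_{12})}2\\
&\qquad+\frac{(Y_{12}\overline{Y_{32}},Y_{13})}2.
\end{align*}
The last term is an integer-valued trilinear form, since $Y_{12}\overline{Y_{32}}\in M$ by Lemma~\ref{product}(a). The other terms are products of integer-valued linear and quadratic forms. So $\det$ is a polynomial with integer coefficients in a basis of $J$.

\emph{The lattice is invariant.} Let $X,X',Z\in J$. The coefficient of $\xi^2$ in $\det(X+\xi I)$ is $\Tr X$, so traces are integers. By (J3), the coefficient of $\xi\eta\zeta$ in $\det(\xi X+\eta X'+\zeta Z)$ is the integer
\[
\langle2X\circ X',Z\rangle-\langle X',Z\rangle\Tr X-\langle X,Z\rangle\Tr X'-\langle X,X'\rangle\Tr Z+\Tr X\Tr X'\Tr Z.
\]
For $Z=I$ this is $\Tr X\Tr X'-\langle X,X'\rangle$. So $J$ is integral, and being of covolume $1$ it is self-dual. For general $Z$ we now get $\langle2X\circ X',Z\rangle\in\ZZ$, whence $2X\circ X'\in J$. By Eq.~\eqref{sigma}, $\sigma_p$ preserves $J$ whenever $2p\in J$.
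\end{proof}

\begin{lemma}\label{count}
The set $\DD$ is a tight $5$-design of $819$ points.
\end{lemma}

\begin{proof}
By Lemma~\ref{elements}, $H$ is transitive on $\DD$, and $\DD$ contains the diagonal idempotents $e_1,e_2,e_3$. For $p\in\DD$, the numbers $4p_{kk}=4\langle p,e_k\rangle$ are non-negative integers with sum $4$. Call this triple the \textit{type} of $p$. Type $(0,3,1)$ would give $\langle p,[r_1]\rangle=\frac38$, against Lemma~\ref{integral}. Since $H$ permutes coordinates, the types are $(4,0,0)$, $(0,2,2)$ and $(2,1,1)$, up to order. By transitivity, distinct points of $\DD$ have inner product $0$, $\frac14$ or $\frac12$.

The points of type $(0,2,2)$ are $f_u=[(0,1,u)]$, where $u$ runs over a set of units $U=-U$ containing $1$. For every $p$,
\begin{equation}\label{pairing}
\langle p,f_u\rangle=\tfrac12(p_{22}+p_{33})+(p_{23},u).
\end{equation}
Let $\EE_w$ be the set of $p\in\DD$ of type $(2,1,1)$ with $4p_{23}=w$. Such a $w$ is a unit.

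\emph{We have $|U|\le16$.} For $u,u'\in U$, both numbers $\langle f_{\pm u'},f_u\rangle=\frac12(1\pm(u',u))$ lie in $\{0,\frac14,\frac12,1\}$. So $u$ and $u'$ are equal, opposite or orthogonal.

\emph{We have $|\EE_1|\ge16$.} The point $[r_3]$ lies in $\EE_1$ and has $4p_{12}=\overline{s}$. For $i=i_0,i_1,i_3$, the element of $H$ given by $\diag(1,i,i)$ preserves $\EE_1$ and multiplies $p_{12}$ on the right by $i$. The $Q$-orbit of $\overline{s}$ has $16$ elements by Lemma~\ref{sixteen}.

\emph{We have $|U|=|\EE_1|$.} The points of $\DD$ orthogonal to $e_1$ are $e_2$, $e_3$ and the $f_u$. By Eq.~\eqref{pairing} and $N(p_{23})=p_{22}p_{33}$, a point $p$ is orthogonal to $f_{-1}$ exactly when $p_{22}=p_{33}=p_{23}$. The points of $\DD$ with this property are $e_1$, $f_1$ and those of $\EE_1$. By transitivity the two lists have equal length.

Therefore $|U|=|\EE_1|=16$, and $U$ consists of an orthonormal basis of $\OO$ and its negatives. If $p\in\EE_w$, then $4\langle p,f_u\rangle=1+(w,u)$ is an integer for all $u\in U$, which forces $w\in U$. Conversely, let $u\in U$. The group $H$ contains the reflection in every point of $\DD$, because $h\sigma_ph^{-1}=\sigma_{hp}$ for each automorphism $h$. By Eq.~\eqref{diagonal}, with coordinates permuted, $H$ contains the map given by $\diag(\overline{u},1,u)$. This map fixes the diagonal and sends $p_{23}$ to $p_{23}u$, so it carries $\EE_1$ onto $\EE_u$. Hence there are $16^2$ points of type $(2,1,1)$, and
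\[
|\DD|=3(1+16+16^2)=819.
\]

Sorting by $p_{11}$, we find $18$, $512$ and $288$ points having inner product $0$, $\frac14$ and $\frac12$ with $e_1$, and so with any point of $\DD$. For $k=1,\ldots,5$, the left side of Eq.~\eqref{moments} is
\[
1+288\cdot2^{-k}+512\cdot4^{-k}=273,\quad105,\quad45,\quad21,\quad\tfrac{21}2.
\]
Starting from $819$, the successive ratios are $\frac4{12},\frac5{13},\frac6{14},\frac7{15},\frac8{16}$, as required.
\end{proof}

\section{Conclusion}

The two halves of Theorem~\ref{main} hold for the same two reasons. The rule $x\overline{y}\in M$ makes $\Lambda$ invariant and makes the determinant integral on $J$. The free action of $Q$ away from $\HH\cup\HH\ell$ moves the short vectors of $\Lambda$ to a standard form, and supplies the number $16$ in $819=3(1+16+16^2)$. The computation in~\cite{Nas22a} also names the groups, as $G=2\cdot G_2(4)$ and $H={}^3D_4(2)$. These names are not part of the theorem, and our argument neither uses nor reproves them.

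\begin{thebibliography}{Nas22b}

\bibitem[Coh83]{Coh83}
A.~M. Cohen, \emph{Exceptional presentations of three generalized hexagons of order 2}, J. Combin. Theory Ser. A \textbf{35} (1983), 79--88.

\bibitem[Con69]{Con69}
J.~H. Conway, \emph{A characterisation of Leech's lattice}, Invent. Math. \textbf{7} (1969), 137--142.

\bibitem[EG96]{EG96}
N.~D. Elkies and B.~H. Gross, \emph{The exceptional cone and the Leech lattice}, Internat. Math. Res. Notices (1996), no.~14, 665--698.

\bibitem[FK94]{FK94}
J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[Hog82]{Hog82}
S.~G. Hoggar, \emph{$t$-designs in projective spaces}, European J. Combin. \textbf{3} (1982), 233--254.

\bibitem[Hog89]{Hog89}
S.~G. Hoggar, \emph{Tight 4 and 5-designs in projective spaces}, Graphs Combin. \textbf{5} (1989), 87--94.

\bibitem[H\"oh26]{Hoh26}
G.~H\"ohn, \emph{The unique extremal threemodular lattice of rank 26, the generalized hexagon $(2,8)$, and the tight Cayley-plane $5$-design}, arXiv:2609.25086 (2026).

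\bibitem[LM82]{LM82}
J.~Lepowsky and A.~Meurman, \emph{An $E_8$-approach to the Leech lattice and the Conway group}, J. Algebra \textbf{77} (1982), 484--504.

\bibitem[Nas22a]{Nas22a}
B.~Nasmith, \emph{Octonions and the two strictly projective tight 5-designs}, Algebr. Comb. \textbf{5} (2022), no.~3, 401--411.

\bibitem[Nas22b]{Nas22b}
B.~Nasmith, \emph{Octonion integers and tight 5-designs}, arXiv:2209.02398 (2022).

\bibitem[SV00]{SV00}
T.~A. Springer and F.~D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\bibitem[Wil09]{Wil09}
R.~A. Wilson, \emph{Octonions and the Leech lattice}, J. Algebra \textbf{322} (2009), 2186--2190.

\bibitem[Wil11]{Wil11}
R.~A. Wilson, \emph{Conway's group and octonions}, J. Group Theory \textbf{14} (2011), 1--8.

\end{thebibliography}

\end{document}
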